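# Coadjoint orbits of area-preserving diffeomorphisms with degenerate vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izosimov, Khesin and Mousavi classified the coadjoint orbits of the symplectomorphism groups of a closed surface when the vorticity is a simple Morse function. We classify them, in the $C^\infty$ category, for every nonconstant vorticity that is locally analytic in suitable smooth charts. This includes all nonconstant real-analytic vorticities and all smooth vorticities outside a set of infinite codimension. Within each smooth type, the orbits form a convex set modulo a finite linear group, and countably many Casimirs separate them. The last statement can fail if a single flat critical point is allowed.

## 1. Introduction

Let $M$ be a closed connected oriented surface with a positive area form $\omega$. Objects are $C^\infty$ unless stated otherwise, and charts and diffeomorphisms preserve orientation. A hat denotes a Taylor series, and *flat* means that the Taylor series vanishes.

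We consider the group $\mathrm{SDiff}$ of area-preserving diffeomorphisms, its identity component $\mathrm{SDiff}_0$, and the Hamiltonian group $\mathrm{Ham}$. The first two act on their regular dual $\Omega^1(M)/d\Omega^0(M)$, where the *vorticity* of $[\alpha]$ is $F=d\alpha/\omega$. The third acts on functions of zero mean. Arnold's problem is to classify the orbits.

### Known results

Izosimov, Khesin and Mousavi [IKM] solved the problem for *simple Morse* vorticities, using measured Reeb graphs and circulations. The corresponding Casimirs are listed in [IK2]. The classification was extended to surfaces with boundary [IK1, Ki] and to non-orientable surfaces [IKK], again for simple Morse vorticities. Related classifications of Morse fibrations and of Hamiltonian fields with Morse Hamiltonians are in [DMT, Bo, Kr].

For degenerate critical points, the local holomorphic theory goes back to Françoise [Fr]. In the real-analytic category, Guglielmi [Gu] studied systems with one degree of freedom, and Kudryavtseva [Ku] classified universal unfoldings of $A_n$ singularities. In the $C^\infty$ category, the best results I know concern the cusp [KM] and the local classification of the singularities $x_2^2\pm x_1^k$ by Martynchuk and Vũ Ngọc [MV].

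### What is new

**Definition.** A nonconstant function $F\in C^\infty(M)$ is *tame* if every point is the centre of a $C^\infty$ chart in which $F$ is real-analytic. Such charts are called *adapted*.

Neither $\omega$ nor the transition maps are assumed analytic. Tame functions include:

* all nonconstant real-analytic functions, even those with singular curves of critical points;
* all smooth functions whose critical points have finite Milnor number, by finite determinacy [T1].

The complement of the second class has infinite codimension [T1]. Hence every member of a generic family with any finite number of parameters is tame. Any number of critical points may lie on one level.

Theorem A classifies tame functions up to area-preserving diffeomorphisms and determines which values of the invariants occur. Theorem B classifies the tame coadjoint orbits of all three groups. Theorem C computes the moduli spaces. Theorem D shows that countable separation by Casimirs holds for tame functions, but not for all functions with finitely many critical points. We do not treat boundaries or non-orientable surfaces.

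The main step is a $C^\infty$ solution of the cohomological equation near an arbitrary tame singular level (Section 4). The reduction to such an equation by Moser's method follows [CV, Fr]. Our regularized periods generalize those of the Morse case [DMT, Bo]. The passage from functions to coadjoint orbits follows [IKM].

We use two classical results of real-analytic geometry.

**(Ł)** [Ł] If $f$ is analytic near $0$ and $f(0)=0$, then near $0$ we have $|f|\le C|\nabla f|$ and $\operatorname{dist}(x,f^{-1}(0))^N\le C|f|$ for some $C,N$.

**(T)** [T2] Every formal solution $z(x)$ of a finite system of real-analytic equations $E(x,z)=0$ is the Taylor series of a $C^\infty$ solution.

## 2. The invariants

### 2.1 The skeleton

Let $F$ be tame. A point $p$ is *ordinary of order* $k\ge1$ if $F=F(p)\pm y^k$ in some chart $(s,y)$ centred at $p$. Otherwise $p$ is a *node*.

In an adapted chart, write
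$$f=F-F(p)=\text{unit}\cdot\prod f_i^{k_i}\tag{1}$$
with distinct irreducible analytic germs $f_i$. By (Ł), all critical points near $p$ lie on $f=0$. The reduced curve $\prod f_i=0$ has at most an isolated singularity, so all points near $p$, other than $p$, are ordinary. Hence there are finitely many nodes.

The set $f=0$ consists of $p$ and finitely many half-branches, which cut a small disc into sectors. A nearby regular level meets each sector of the appropriate sign in one segment. If there are no half-branches, the nearby levels are concentric circles. In both cases, an extra closed component would force a critical point off $f=0$.

Let $K$ be the union of the level components that contain a critical point. It is a finite graph, possibly with isolated nodes and circle components. An *arc* is an oriented component of $K\setminus\{\text{nodes}\}$, and is either an open arc or a circle. We write $\bar e$ for the arc $e$ reversed.

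Along an arc $e$ of order $k$ and value $c$ there is a canonical smooth transverse coordinate
$$y=y_e=\pm|F-c|^{1/k},$$
chosen positive on the left of $e$. Thus $y_{\bar e}=-y_e$.

The complement $M\setminus K$ consists of finitely many open *annuli*, each fibred in circles by $F$ over an interval. The Reeb graph $\Gamma$ has the components of $K$ as vertices and the annuli as edges. Its edges are parametrized by $F$. Let $\pi:M\to\Gamma$ be the projection, and put $\mu=\pi_*\omega$.

The *skeleton* of $F$ consists of the finite sets of nodes, arcs and annuli, with the following data:

* the values of $F$ on nodes and arcs, the orders of arcs, and the involution $e\mapsto\bar e$;
* the cyclically ordered set of arcs leaving each node;
* the annulus on the left of each arc, and the annulus around each isolated node.

An isomorphism of skeleta induces an isomorphism of parametrized Reeb graphs.

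### 2.2 Regularized periods

Fix an adapted chart $x$ at each node $p$, and put $r=r_p=|x|$.

**Lemma 1.** Let $e$ be an arc leaving $p$. There are integers $m,n\ge1$ and an analytic germ
$$\psi(\tau,u)=\tau^m\big(\cos\theta(\tau,u),\ \sin\theta(\tau,u)\big)$$
that embeds a small rectangle $0<\tau<\delta$, $|u|<\delta$ onto a neighbourhood of the initial part of $e$, with $y\circ\psi=\tau^nu$. On this neighbourhood, called a *horn*, $(r,y)$ are coordinates. Every derivative of the coordinate changes $x\leftrightarrow(r,y)$ is bounded by a power of $1/r$.

*Proof.* By Puiseux's theorem, $e$ is given in polar coordinates by $r=\tau^m$, $\theta=\vartheta(\tau)$, with $\vartheta$ analytic. Put $\theta=\vartheta(\tau)+w$, and let $k$ be the order of $e$. Then $f=w^kG(\tau,w)$, where $G$ is analytic and $G(\tau,0)=\tau^a\cdot\text{unit}$. Replacing $\tau$ by $\tau^k$, we may assume that $k$ divides $a$.

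Substituting $w=\tau^{a+1}v$ gives
$$f=(\tau^nv)^k\,U(\tau,v),\qquad n=a+1+a/k,\qquad U(0,0)\ne0.$$
Set $u=v|U|^{1/k}$. The coordinate changes and their inverses are built from analytic maps and rational powers of $r$, which gives the bounds. ∎

Write a 2-form near $e$ as $\eta=a\,ds\wedge dy$, where $s$ is any coordinate along $e$. Then $\eta/dy=a\,ds$ is a well-defined 1-form on the levels $y=\text{const}$. We define the *period* $\ell_e(\eta)\in\mathbb R[[y]]$ as follows.

If $e$ is a circle, $\ell_e(\eta)$ is the Taylor series of $\oint\eta/dy$.

If $e$ runs from $p$ to $q$, integrate $\eta/dy$ along the level $y=\text{const}$ from $r_p=\varepsilon$ to $r_q=\varepsilon$, and expand the result in powers of $y$. In a horn,
$$\eta/dy=\tau^{-n}A(\tau,y/\tau^n)\,d\tau,$$
with $A$ smooth up to $\tau=0$. So the coefficient of each $y^j$ in $\eta/dy$ is a power of $\tau$ times a smooth function. In particular, $\eta/dy$ has an expansion in $\mathbb R((\tau))[[y]]\,d\tau$.

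It follows that each coefficient of the integral is a finite combination of $\log\varepsilon$ and negative rational powers of $\varepsilon$, plus a constant, plus $o(1)$. These constants are the coefficients of $\ell_e(\eta)$.

Each coefficient is a continuous linear functional of $\eta$, and $\ell_{\bar e}(y)=\ell_e(-y)$.

**Lemma 2.** Replace the chart $x$ at the initial node of $e$ by an adapted chart $\varphi(x)$. Then the contribution of the initial end to $\ell_e(\eta)$ changes by
$$\kappa_e(\hat\varphi,\hat\eta)=\frac1m\operatorname{Res}_{\tau=0}\Big(\log\frac{|\varphi(x)|}{|x|}\cdot\frac{\eta}{dy}\Big)\in\mathbb R[[y]].$$
This depends on $\varphi$ and $\eta$ only through their Taylor series.

*Proof.* The function $v=\frac1m\log(|\varphi(x)|/|x|)$ is smooth in $(\tau,u)$ up to $\tau=0$. Put $\tau'=\tau e^v$. Then $|\varphi(x)|=\tau'^m$, and $(\tau',y/\tau'^n)$ is another smooth coordinate system near $(\tau,u)=(0,0)$.

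All differentials below are taken at fixed $y$. Let $P$ be the primitive of $\eta/dy$ that vanishes on a fixed transversal. Its expansion is $R(y)\log\tau+P_1$, with $P_1\in\mathbb R((\tau))[[y]]$. The old and new contributions are
$$-\operatorname{Res}P_1\frac{d\tau}{\tau}\qquad\text{and}\qquad-\operatorname{Res}\,(P_1-Rv)\frac{d\tau'}{\tau'}.$$
Residues do not depend on the parameter, and $d\tau'/\tau'=d\tau/\tau+dv$. Also $\operatorname{Res}v\,dv=0$ and $\operatorname{Res}P_1\,dv=-\operatorname{Res}v\,dP_1$. The difference is therefore
$$\operatorname{Res}\,v\Big(dP_1+R\frac{d\tau}\tau\Big)=\operatorname{Res}v\,dP.\qquad∎$$

### 2.3 Portraits

The *portrait* of $(M,\omega,F)$ consists of the skeleton, the measure $\mu$, the series $\hat F_p,\hat\omega_p$ at the nodes, and the periods $\ell_e=\ell_e(\omega)$.

An *isomorphism of portraits* is an isomorphism of skeleta, written $p\mapsto p'$, $e\mapsto e'$, together with formal diffeomorphisms $\hat\varphi_p$ at the nodes, such that:

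1. the induced map of Reeb graphs carries $\mu$ to $\mu'$;
2. $\hat F'_{p'}\circ\hat\varphi_p=\hat F_p$ and $\hat\varphi_p^*\hat\omega'_{p'}=\hat\omega_p$;
3. $\hat\varphi_p$ carries the formal half-branch of each arc $e$ leaving $p$ to that of $e'$;
4. $\ell'_{e'}(y)=\ell_e(y)+\kappa_e(y)+\kappa_{\bar e}(-y)$.

Here $\kappa_e=\kappa_e(\hat\varphi_p,\hat\omega_p)$ if $e$ leaves $p$, and $\kappa_e=0$ for a circle. Apart from $\mu$, these conditions involve only finite combinatorics and formal power series.

## 3. Results

Call a signed measure on $\Gamma$ *flat* if it has no atoms and its density on each edge is smooth and flat at both ends. Let $\mathrm{Fl}(\Gamma)$ be the space of flat measures. Call an arc *short* if $\int_e\omega/dy<\infty$. This property does not depend on $\omega$.

**Theorem A (functions).**

(i) Let $F,F'$ be tame functions on $(M,\omega)$ and $(M',\omega')$. There is a symplectomorphism $\Phi$ with $F'\circ\Phi=F$ if and only if their portraits are isomorphic. Every isomorphism of portraits is induced by such a $\Phi$.

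(ii) Fix a tame $F$. Prescribe any positive formal area forms $\hat\omega_p$, and any series $\ell_e$ such that $\ell_{\bar e}(y)=\ell_e(-y)$ for all arcs and $\ell_e(0)>0$ for short arcs. Then some area form $\omega_0$ has these data. The measures of the area forms with these data are exactly the measures in $\pi_*\omega_0+\mathrm{Fl}(\Gamma)$ with positive density on the open edges.

The skeleton and the germs of $F$ can be prescribed subject only to the evident matching of values, orders and signs: join the half-branches by strips in the coordinates of Lemma 1, and then attach annuli. By Moser's theorem [Mo], the resulting surface is symplectomorphic to $(M,\omega)$ whenever it is connected and has the same genus and area.

For a coset $[\alpha]$ with tame vorticity, its *circulation* $\mathfrak c\in H^1(K;\mathbb R)$ is given by integrating $\alpha$ over the cycles of $K$.

Call an isomorphism $\phi$ of portraits on $M$ *untwisted* if its map of skeleta is induced by a homeomorphism isotopic to the identity. In that case, for a loop $z$ in $K$, let $a_\phi(z)$ be the signed area of a homotopy from $z$ to $\phi(z)$. In genus at least 2 this is well defined, because all maps $T^2\to M$ have degree zero. In genus 0 or 1 it is taken modulo the total area.

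**Theorem B (coadjoint orbits).**

(i) Two cosets with tame vorticity lie in one $\mathrm{SDiff}$-orbit if and only if some isomorphism of their portraits preserves the circulation. For a tame $F$ of zero mean, the circulations that occur are exactly the solutions of
$$\mathfrak c(\partial A)=\int_AF\omega\qquad\text{for every annulus }A.$$
They form an affine space of dimension $b_1(M)-b_1(\Gamma)$.

(ii) The cosets lie in one $\mathrm{SDiff}_0$-orbit if and only if such an isomorphism can be chosen untwisted. The same holds for functions, with the circulation omitted.

(iii) Two tame functions lie in one $\mathrm{Ham}$-orbit if and only if there is an untwisted isomorphism $\phi$ of their portraits with $a_\phi=0$.

The next theorem reduces the formal coordinate changes to a finite group. Put
$$\mathcal Z=\{\beta\in\Omega^1(M):dF\wedge\beta=0\},\qquad\mathcal H=\Omega^2(M)/d\mathcal Z.$$
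Define $\hat{\mathcal Z}_p$ and $H_p=\hat\Omega^2/d\hat{\mathcal Z}_p$ in the same way, using formal forms at a node $p$.

In (1), write $f=\pm\sigma_p^{d_p}$, where $d_p=\gcd(k_i)$ and $\sigma_p$ is analytic. Along a half-branch of order $k$ we have $\sigma_p=\pm y^{k/d_p}$. For a family of series $\lambda_p\in\mathbb R[[t]]$ and an arc $e$ from $p$ to $q$, define
$$(\delta\lambda)_e\,dy=\lambda_q(\sigma_q)\,d\sigma_q-\lambda_p(\sigma_p)\,d\sigma_p,$$
where each term is expressed through $y$ at its own end of $e$. For circles put $(\delta\lambda)_e=0$. Let $Q$ be the space of all families $(\ell_e)$ with $\ell_{\bar e}(y)=\ell_e(-y)$, modulo the image of $\delta$.

**Theorem C (moduli).** Let $F$ be tame.

(i) The stabilizer of $F$ in $\mathrm{Diff}(M)$ acts on $\mathcal H$ through a finite group $G$. The $\mathrm{SDiff}$-orbits inside the $\mathrm{Diff}(M)$-orbit of $F$ are in bijection with $\mathcal C/G$. Here $\mathcal C\subset\mathcal H$ is the convex set of classes of area forms of total area $\int_M\omega$.

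(ii) There are exact sequences
$$0\to\mathcal H'\to\mathcal H\to\bigoplus_pH_p\to0,\qquad0\to\mathrm{Fl}(\Gamma)\to\mathcal H'\to Q\to0.$$

(iii) If all critical points have finite Milnor numbers $\nu_p$, then, as vector spaces,
$$\mathcal H\cong\mathbb R[[t]]^{\,b_1(K)+\sum\nu_p}\oplus\mathrm{Fl}(\Gamma).$$

A simple saddle contributes $2+1=3$ series. This agrees with the three independent series in the vertex expansion of the measure in [IKM].

A *Borel Casimir* is an $\mathrm{SDiff}$-invariant Borel function $C^\infty(M)\to\mathbb R$.

**Theorem D (Casimirs).**

(i) If $F$ is tame, countably many Borel Casimirs separate the $\mathrm{SDiff}$-orbits inside the $\mathrm{Diff}(M)$-orbit of $F$.

(ii) This fails for some zero-mean $F\in C^\infty(S^2)$ with exactly two critical points, one nondegenerate and one flat. It fails even among functions with the same measured Reeb graph as $F$.

## 4. The cohomological equation

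A form $\beta\in\mathcal Z$ restricts to zero on regular levels, and $K$ has measure zero. Stokes' formula therefore gives
$$\pi_*d\beta=0.\tag{2}$$

For an open arc $e$ from $p$ to $q$, choose a coordinate $s$ increasing from $0$ to $1$ along $e$. Require $s=r_p$ near the start and $s=1-r_q$ near the end. Put $w(s)=\epsilon\,(s(1-s))^J$. For $J$ large and $\epsilon$ small, Lemma 1 identifies the *strip*
$$W_e=\{0<s<1,\ |y|<w(s)\}$$
with a neighbourhood of $e$ that meets $K$ only in $e$. Distinct half-branches have finite order of contact, so the strips of distinct unoriented arcs can be taken disjoint.

Let $\chi=\chi_0(y/w(s))$, where $\chi_0=1$ near $0$ and $\operatorname{supp}\chi_0\subset(-\frac12,\frac12)$. All derivatives of $\chi$ and of the coordinate changes grow at most polynomially at the ends. This has two consequences.

* If a form on $M$ is flat at the nodes, its product with $\chi$ extends by zero to a smooth form on $[0,1]\times\mathbb R$ that is flat along $s=0,1$.
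* If a form on $[0,1]\times\mathbb R$ is flat along $s=0,1$, its product with $\chi$ extends by zero to a smooth form on $M$ that is flat at the nodes.

Fix a smooth function $\rho(s)$ equal to $0$ near $s=0$ and to $1$ near $s=1$. For a circle we use $s\in\mathbb R/\mathbb Z$, a constant $w$, and $\rho(s)=s$.

**Lemma 3.** Let $\eta$ be flat at the nodes. All periods of $\eta$ vanish if and only if $\eta=d\beta+\eta_1$, where $\beta\in\mathcal Z$ is flat at the nodes and $\eta_1$ is flat along $K$.

*Proof.* A form flat along $K$ has zero periods. A form $\beta\in\mathcal Z$ equals $b\,dy$ in a strip, so $d\beta/dy=\partial_sb\,ds$. If $\beta$ is flat at the nodes, each $\partial_y^jb(s,0)$ tends to zero at both ends of an open arc. On a circle, $b$ is periodic. In both cases $\ell_e(d\beta)=0$.

Conversely, suppose the periods vanish, and write $\eta=a\,ds\wedge dy$ in $W_e$. Define
$$I(y)=\int_0^1\chi a\,ds,\qquad b(s,y)=\int_0^s(\chi a)(s',y)\,ds'-\rho(s)I(y).$$
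The function $I$ is smooth. Its Taylor series is $\ell_e(\eta)=0$, since $\chi=1$ near each point of $e$.

The function $b$ is flat along $s=0,1$ for an open arc, and periodic for a circle. Hence $\beta_e=\chi b\,dy$ extends to an element of $\mathcal Z$ that is flat at the nodes. Near each point of $e$,
$$\eta-d\beta_e=\rho'(s)I(y)\,ds\wedge dy,$$
which is flat along $e$. Take $\beta=\sum\beta_e$, summed over unoriented arcs. ∎

**Lemma 4.** The map $\pi_*$ sends the space of 2-forms flat along $K$ onto $\mathrm{Fl}(\Gamma)$. If $\eta$ is flat along $K$ and $\pi_*\eta=0$, then $\eta=dF\wedge dg$ for a smooth function $g$ flat along $K$.

*Proof.* Fix a metric and an annulus $A$, with $F(A)=(c,c')$. Put $D=\min(F-c,\,c'-F)$. By (Ł), the Lipschitz continuity of $F$, and compactness, on $A$ we have
$$D\le C|\nabla F|,\qquad D\le C\operatorname{dist}(\cdot,K),\qquad\operatorname{dist}(\cdot,K)^N\le CD.$$

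Call a function on $A$, or on $(c,c')$, *moderate* if each of its derivatives is $O(D^{-N})$ for some $N$. Call it *rapid* if each derivative is $O(D^\infty)$, meaning $O(D^N)$ for all $N$. Functions flat along $K$ are rapid on $A$. Rapid functions on $A$ extend by zero to smooth functions flat along $K$.

Define vector fields $X,Y$ by
$$dF\wedge dg=(Xg)\,\omega,\qquad Y=\nabla F/|\nabla F|^2.$$
Both have moderate coefficients, and $\omega(Y,X)=1$. So every smooth field on $M$ is a combination of $X$ and $Y$ with moderate coefficients. Therefore $g$ is rapid as soon as $Wg=O(D^\infty)$ for every word $W$ in $X,Y$.

Put
$$Lh=Yh+h\operatorname{div}_\omega Y,\qquad\langle h\rangle(t)=\oint_{A\cap\{F=t\}}h\,i_Y\omega,$$
with the levels oriented by $X$. Then $\langle h\rangle$ is the density of $\pi_*(h\omega)$, and $T=\langle1\rangle$ is the period of the flow of $X$. Stokes' formula gives
$$\langle h\rangle'=\langle Lh\rangle.\tag{3}$$

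Let $t_0$ be the midpoint of $(c,c')$. Then $T(t)-T(t_0)$ is, up to sign, the integral of $(\operatorname{div}_\omega Y)\,\omega$ between the two levels. Hence $T=O(D^{-N})$ for some $N$. By (3), $\langle h\rangle$ is moderate when $h$ is moderate, and rapid when $h$ is rapid. In particular, forms flat along $K$ have flat push-forward.

The periods of nonconstant closed orbits of a smooth field on a compact manifold are bounded below (apply [Y] in charts). So $1/T$ is moderate. A rapid density $S$ is therefore the push-forward of the rapid form $(S/T)(F)\,\omega$. This proves the first assertion.

Now let $\eta=h\omega$, with $h$ rapid and $\langle h\rangle=0$. Integration along closed orbits gives a unique smooth function $g$ on $A$ with $Xg=h$ and $\langle g\rangle=0$. Since $YF=1$, taking the Lie derivative of $dF\wedge dg=h\omega$ along $Y$ gives $X(Yg)=Lh$. Iterating this identity and (3), we obtain
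$$X(Y^ng)=L^nh,\qquad\langle L^ng\rangle=0\qquad(n\ge0).\tag{4}$$

By the first identity, the oscillation of $Y^ng$ on a level is at most $T\max|L^nh|=O(D^\infty)$.

Next, $L^n=Y^n+\sum_{j<n}a_{nj}Y^j$ with moderate coefficients $a_{nj}$. Suppose that $Y^jg=O(D^\infty)$ for all $j<n$. The second identity in (4) then shows that the mean $\langle Y^ng\rangle/T$ is $O(D^\infty)$. Together with the oscillation bound, this gives $Y^ng=O(D^\infty)$. By induction this holds for all $n$.

Every other word has the form $WXY^n$, and $WXY^ng=WL^nh=O(D^\infty)$. Thus $g$ is rapid. Doing this on each annulus completes the proof. ∎

Since $dF\wedge dg=d(-g\,dF)$, Lemmas 3 and 4 and equation (2) give the following.

**Proposition 5.** Suppose that $\eta$ is flat at the nodes, has zero periods, and satisfies $\pi_*\eta=0$. Then $\eta=d\beta$ for some $\beta\in\mathcal Z$ flat at the nodes.

**Lemma 6.** Let $\omega_0,\omega_1$ be area forms with $\omega_1-\omega_0=d\beta$ and $\beta\in\mathcal Z$. Then there is an $F$-preserving isotopy $\Theta_t$ with $\Theta_1^*\omega_1=\omega_0$. If $\beta$ is flat at the nodes, then $\Theta_1$ has the identity as its Taylor series there.

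*Proof.* Put $\omega_t=\omega_0+t\,d\beta$, and define $Z_t$ by $i_{Z_t}\omega_t=-\beta$. Its flow satisfies $\Theta_t^*\omega_t=\omega_0$. Moreover $(Z_tF)\,\omega_t=dF\wedge i_{Z_t}\omega_t=0$, and $Z_t$ is flat wherever $\beta$ is. ∎

By continuity, an $F$-preserving isotopy acts trivially on the skeleton.

## 5. Proof of Theorem A

**(i)** A symplectomorphism induces an isomorphism of portraits, by Lemma 2. Conversely, let an isomorphism of portraits be given. We first construct a diffeomorphism $\Psi$ with $F'\circ\Psi=F$.

*At the nodes.* Apply (T) to the analytic equation $F'(z)=F(x)$. It gives smooth germs of diffeomorphisms $\varphi_p$, with Taylor series $\hat\varphi_p$, such that $F'\circ\varphi_p=F$. By condition 3, they match the half-branches as prescribed.

*Along the arcs.* Near the two ends of an open arc, these germs have the form $(s,y)\mapsto(S(s,y),y)$ with $\partial_sS>0$. After shrinking their domains, extend $S$ over the middle of the arc so that $\partial_sS(s,0)>0$. For circles take $S=s$.

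This gives a map near $K$ that intertwines $F$ and $F'$, is bijective from $K$ to $K'$, and is a local diffeomorphism along $K$. By compactness, it is a diffeomorphism between neighbourhoods of $K$ and $K'$.

*On the annuli.* Identify corresponding annuli with $(c,c')\times S^1$, so that $F$ and $F'$ are the first coordinate. Near $c$ and $c'$, our map is a family of orientation-preserving circle diffeomorphisms. Since $\mathrm{Diff}^+(S^1)$ is connected, this family extends smoothly over the interval. This defines $\Psi$.

The forms $\Psi^*\omega'$ and $\omega$ have the same push-forward by condition 1, and the same Taylor series at the nodes by condition 2. They have the same periods by condition 4 and Lemma 2. Proposition 5 and Lemma 6 now give $\Theta_1$ such that $\Phi=\Psi\circ\Theta_1$ is the required symplectomorphism.

**(ii)** Borel's lemma gives an area form with the prescribed Taylor series. We adjust its periods one arc at a time.

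First multiply it by a positive function equal to $1$ outside a compact subset of $W_e$. This lets us replace the positive form $\omega/dy$ on $e$ by any other positive form that agrees with it near the ends. In this way $\ell_e(0)$ can be given any positive value if $e$ is short, and any real value otherwise.

Next add $\chi\rho'(s)I(y)\,ds\wedge dy$, where $I(0)=0$ and the Taylor series of $I$ is the remaining discrepancy. Cutting $I$ off close enough to $y=0$ preserves positivity. This produces $\omega_0$.

If another area form has the same data, the two measures differ by a flat measure, by Lemmas 3 and 4 and equation (2).

Conversely, let $T_0$ be the density of $\pi_*\omega_0$, and let $T_1>0$ be a density with $T_1-T_0$ flat. By the proof of Lemma 4, $T_1/T_0-1$ is rapid on each annulus. Hence $\big((T_1/T_0)\circ\pi\big)\,\omega_0$ extends to an area form that agrees with $\omega_0$ to infinite order along $K$. Its measure has density $T_1$. ∎

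## 6. Proof of Theorem B

We use the exact sequence, with real coefficients,
$$0\to H^0(M)\to H^0(K)\to H^1_c(M\setminus K)\to H^1(M)\to H^1(K)\to H^2_c(M\setminus K).\tag{5}$$
Each annulus $A$ contributes one generator to $H^1_c$. It is represented by $u_A(F)\,dF$ on $A$, where $u_A$ is any bump function of integral $1$ supported in $F(A)\setminus\{0\}$. So every class in $H^1(M)$ that vanishes on $K$ has a representative
$$\xi=\sum_Aa_A\,u_A(F)\,dF,\qquad a_A\in\mathbb R.\tag{6}$$

In all three parts the conditions are necessary. For (iii), this is because $a_\phi(z)$ is the value on $z$ of the flux of an isotopy inducing $\phi$. We prove sufficiency.

**(i)** By Theorem A, lift the isomorphism to a symplectomorphism $\Phi$. The form $\Phi^*\alpha'-\alpha$ is closed and its class vanishes on $K$. It is therefore cohomologous to a form $\xi$ as in (6).

As in [IKM], define $Z$ by $i_Z\omega=\xi/F$. This form is smooth and closed, and the flow $\Theta_t$ of $Z$ preserves $\omega$, $F$ and $\xi$. Modulo exact forms, $\mathcal L_Z\alpha=F\,i_Z\omega=\xi$. Hence
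$$\Theta_1^*[\alpha]=[\alpha+\xi]=\Phi^*[\alpha'],$$
so the two cosets lie in one orbit.

The equations for $\mathfrak c$ follow from Stokes' formula. Conversely, fix a primitive $\alpha_0$ of $F\omega$. Any solution $\mathfrak c$ differs from the circulation of $\alpha_0$ by an element of the kernel of the last map in (5). It is therefore realized by adding a closed form to $\alpha_0$.

By (5), the kernel of $H^1(M)\to H^1(K)$ has dimension
$$\#\{\text{annuli}\}-b_0(K)+1=b_1(\Gamma).$$
This gives the stated dimension.

**(ii)** Let $h$ be a homeomorphism isotopic to the identity that induces the given map of skeleta. Then $h^{-1}\Phi$ preserves every node, oriented arc and annulus. It can therefore be isotoped to be the identity on $K$. Cutting along $K$ shows that it is isotopic to a product of Dehn twists about the annuli.

The twist about $A$ is realized by an $F$-preserving symplectomorphism supported in $A$. Indeed, in the notation of Lemma 4, take the time-one map of $\zeta(F)T(F)X$, where $\zeta=0$ near $c$ and $\zeta=1$ near $c'$.

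After composing with such twists, $\Phi$ is isotopic to the identity. It then lies in $\mathrm{SDiff}_0$, by [FM, §1.4] and [Mo]. The correction $\Theta_1$ from (i) also lies in $\mathrm{SDiff}_0$.

**(iii)** Take $\Phi\in\mathrm{SDiff}_0$ from (ii), and a symplectic isotopy from the identity to $\Phi$. On the sphere $\Phi$ is already Hamiltonian. In genus at least 2, the flux of the isotopy vanishes on $K$ by hypothesis.

On the torus, the flux takes values in $(\int_M\omega)\,\mathbb Z$ on the image of $H_1(K;\mathbb Z)$. This image is a direct summand of $H_1(M;\mathbb Z)$, because the quotient embeds in the free abelian group
$$H_1(M,K;\mathbb Z)\cong H^1(M\setminus K;\mathbb Z).$$
Changing the isotopy by a loop of translations therefore makes the flux vanish on $K$.

Represent the flux by $\xi$ as in (6), and let $\Theta_t$ be the flow of the field defined by $i_Z\omega=\xi$. This flow preserves $F$. The map $\Phi\circ\Theta_1^{-1}$ has zero flux, so it is Hamiltonian by Banyaga's theorem [Ba]. ∎

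## 7. Proof of Theorem C

We need the following case of the Mattei–Moussu factorization theorem [MM], and include a proof.

**Lemma 7.** If $h\in\mathbb R[[x_1,x_2]]$ and $dh\wedge d\hat F_p=0$, then $h\in\mathbb R[[\sigma_p]]$.

*Proof.* Work over $\mathbb C$. Let $V$ be the Hamiltonian field of $\sigma=\sigma_p$ divided by the greatest common divisor of its components. The hypothesis says that $h$ is a first integral of $V$.

Let $q$ be an irreducible factor of a nonzero first integral. Then $q$ divides $Vq$, so $V$ is tangent to the formal curve $q=0$. Since $V$ does not vanish identically on this curve, every first integral is constant on it. Hence all nonzero first integrals vanishing at $0$ have the same irreducible factors $q_i$.

Suppose $h(0)=0$ and $h\ne0$. Let $m_i$ and $n_i$ be the multiplicities of $q_i$ in $h$ and $\sigma$, and choose $i$ minimizing $m_i/n_i$. Then $h^{n_i}/\sigma^{m_i}$ is a power series and a first integral, and it is not divisible by $q_i$. It is therefore a unit, so all ratios $m_j/n_j$ are equal.

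Since $\gcd(n_j)=1$, their common value is a positive integer. Thus $h/\sigma$ is again a power series and a first integral. Subtracting its constant term and iterating proves the lemma. ∎

By (T) and a cutoff, every element of $\hat{\mathcal Z}_p$ is the Taylor series of an element of $\mathcal Z$ supported near $p$. Likewise, every formal field annihilating $\hat F_p$ is the Taylor series of a smooth field that annihilates $F$ and is supported near $p$.

**(ii)** The map $\mathcal H\to\bigoplus H_p$ is onto by Borel's lemma. By the preceding remark, its kernel $\mathcal H'$ consists of the classes of forms flat at the nodes.

Given $\lambda=(\lambda_p)$, choose smooth representatives of these series and cutoffs $\chi_p$ near the nodes. Put
$$\beta_\lambda=\sum_p\chi_p\,\lambda_p(\sigma_p)\,d\sigma_p\in\mathcal Z.$$
Then $d\beta_\lambda$ vanishes near the nodes and has periods $\delta\lambda$.

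Conversely, suppose that $\beta\in\mathcal Z$ and $d\beta$ is flat at the nodes. Each $\hat\beta_p$ is closed, hence exact. By Lemma 7, $\beta-\beta_\lambda$ is flat at the nodes for some $\lambda$. By Lemma 3, $d\beta$ has periods $\delta\lambda$.

Thus the periods define a map $\mathcal H'\to Q$. It is onto, as the forms $\chi\rho'(s)I(y)\,ds\wedge dy$ show. Subtracting $d\beta_\lambda$ and applying Lemma 3, we see that its kernel consists of the classes of forms flat along $K$. Lemma 4 and equation (2) identify this kernel with $\mathrm{Fl}(\Gamma)$.

**(iii)** Here the nodes are the critical points, all arcs are open and of order 1, and $d_p=1$. So $\delta$ is the cellular coboundary, and $Q=H^1(K;\mathbb R[[t]])$.

The partial derivatives of $\hat F_p$ are coprime, so $H_p=\hat\Omega^2/(d\hat F_p\wedge d\hat\Omega^0)$. This is the formal Brieskorn module, which is free of rank $\nu_p$ over $\mathbb R[[t]]$ [Br, Se]. Now split the sequences in (ii).

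**(i)** Flows preserving $F$ act trivially on $\mathcal H$. Indeed, if $ZF=0$ then $i_Z\eta\in\mathcal Z$, and $\mathcal L_Z\eta=d\,i_Z\eta$.

At a node $p$, let $G_n$ be the real algebraic group of $n$-jets of diffeomorphisms that preserve the $n$-jet of $F$. The images of $G_j$ in $G_n$, for $j\ge n$, form a decreasing sequence of Lie subgroups, each with finitely many components. Their dimensions stabilize, and then so do their numbers of components. So the sequence stabilizes at a group $G'_n$.

The projections $G'_{n+1}\to G'_n$ are onto, and hence so are the maps of Lie algebras. Every element of the Lie algebra of $G_1'$ is therefore the linear part of a formal field that vanishes at $p$ and annihilates $\hat F_p$.

Let $\Phi$ preserve $F$, act trivially on the skeleton, and have its linear part at each node in the identity component of the corresponding $G'_1$. Such $\Phi$ form a subgroup of finite index in the stabilizer. We show that they act trivially on $\mathcal H$.

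The series $\hat\Phi_p$ is a finite product of exponentials of formal fields annihilating $\hat F_p$, times a formal map tangent to the identity. That last map also preserves $\hat F_p$. It is the exponential of its formal logarithm, which annihilates $\hat F_p$ as well.

Realize all these formal fields by smooth fields annihilating $F$. After composing with their flows, we may assume that $\hat\Phi_p=\mathrm{id}$ at every node. For any $\eta$, the form $\Phi^*\eta-\eta$ is then flat at the nodes and has zero push-forward. It has zero periods by Lemma 2, so it lies in $d\mathcal Z$ by Proposition 5. This proves that $G$ is finite.

Finally, consider the correspondence $F\circ\Psi\leftrightarrow(\Psi^{-1})^*\omega$. By Moser's theorem, it identifies the $\mathrm{SDiff}$-orbits in question with the area forms of the given total area, modulo the stabilizer of $F$. By Lemma 6, this quotient is $\mathcal C/G$. ∎

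**Example.** The cellular vorticity $F=\sin x_1\sin x_2$ on the torus has eight Morse points, and $b_1(K)=5$. Its moduli are thirteen power series and a flat measure. Its Reeb graph is a tree, so there are also two free circulations.

The classes in $Q$ coming from $H^1(T^2)\otimes\mathbb R[[t]]$ vanish on every $\partial A$. Forms supported in the middles of the strips with such periods therefore have flat push-forward, which can be cancelled by Lemma 4. Adding small multiples of the resulting forms to $\omega$ gives a continuum of orbits with the same measured Reeb graph and the same Taylor series. So the periods cannot be omitted, even for Morse functions.

## 8. Proof of Theorem D

**(i)** Let $\Lambda\eta$ be the collection of all Taylor coefficients of $\eta$ at the nodes and all coefficients of its periods. This defines a continuous linear map from $\Omega^2(M)$ to a countable product of lines. By Proposition 5 and equation (2),
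$$d\mathcal Z=\{\eta:\ \pi_*\eta=0,\ \Lambda\eta\in\Lambda(d\mathcal Z)\}.$$

For $\beta\in\mathcal Z$, each coordinate of $\Lambda\,d\beta$ depends only on a finite jet of $\beta$ at the nodes. Indeed, if $\beta=b\,dy$ vanishes there to sufficiently high order, then $\partial_y^jb(s,0)\to0$ at the ends of each open arc, by Lemma 1.

So $\Lambda(d\mathcal Z)$ is a continuous linear image of the linearly compact space $\bigoplus\hat{\mathcal Z}_p$, and is therefore closed. Hence $d\mathcal Z$ is closed and $\mathcal H$ is a separable Fréchet space.

Choose countably many continuous linear functionals separating the points of $\mathcal H$. The $G$-averages of the monomials in them separate the $G$-orbits. By Theorem C, they give continuous functions on the Polish space $\mathrm{Stab}(F)\backslash\mathrm{Diff}(M)$ that separate the $\mathrm{SDiff}$-orbits.

This space injects continuously into $C^\infty(M)$. By the Lusin–Souslin theorem [Ke, 15.1], the injection is a Borel isomorphism onto a Borel set. Extending our functions by zero gives the required Casimirs.

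**(ii)** *Construction.* Use polar coordinates near the south pole in which $\omega=r\,dr\wedge d\theta$. Let $\iota$ be the rotation by the angle $\pi$, and put $r_n=4^{-n}$ for large $n$.

Choose a nonzero 2-form $\zeta_n$ with $0\le\zeta_n\le\omega/2$ and $\|\zeta_n\|_{C^n}\le2^{-n}$, supported in
$$\{r_n<r<r_n(1+\sin^2\theta),\ \sin\theta>0\}.$$
Put $m_n=\int\zeta_n$ and $\varepsilon_n=m_n^2$. The bands
$$B_n=\{r_n\le r\le r_n(1+\varepsilon_n+\sin^2\theta)\}$$
are disjoint and have narrow necks at $\theta=0,\pi$. Their upper and lower halves $B_n^\pm$ have the same area $a_n\ge2m_n$.

Choose an $\iota$-invariant smooth function $R>0$ on the punctured disc such that $\partial_rR>0$, $R\to0$ at the pole, and $R=r$ near the rim. Require also that $R$ be constant on each boundary curve of each band.

Choose nondecreasing smooth functions $h_j$ that vanish on $[0,1/j]$ and have positive derivative beyond $1/j$. For sufficiently small $c_j>0$, the function $F=\sum c_j\,h_j(R)$ is smooth, is flat at the pole, and has no other critical point in the disc. Extend it to $S^2$ with one nondegenerate maximum, and subtract its mean.

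For a sequence $z=(z_n)$ of zeros and ones, put
$$\omega_z=\omega+\sum_nz_n(\zeta_n-\iota^*\zeta_n).$$
These are area forms depending continuously on $z$. They all have the same push-forward to the Reeb graph, because $\iota$ preserves the levels in the disc.

*Claim.* There is an $F$-preserving diffeomorphism $\Phi$ with $\Phi^*\omega_z=\omega_{z'}$ if and only if $z_n=z'_n$ for all large $n$.

Suppose the sequences agree eventually. Then $\omega_z-\omega_{z'}$ is supported away from the critical points and has zero push-forward. Integration along the levels writes it as $dF\wedge dg$, with $g$ also supported away from the critical points. The proof of Lemma 6 then gives $\Phi$.

Conversely, suppose $\Phi$ exists. It is Lipschitz, and it preserves $B_n$ and both of its boundary curves. The two radial segments that cut $B_n$ at $\theta=0,\pi$ have length $r_n\varepsilon_n$. Their images cross $B_n$ and have length $O(r_n\varepsilon_n)$. These images must therefore lie in
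$$E_n=B_n\cap\{|\sin\theta|\le C\sqrt{\varepsilon_n}\},$$
with $C$ independent of $n$. The area of $E_n$ is $O(\varepsilon_n)=o(m_n)$.

Each of the two components of $B_n\setminus E_n$ thus lies either inside or outside $\Phi(B_n^+)$. It follows that
$$a_n+z'_nm_n=\int_{\Phi(B_n^+)}\omega_z$$
is within $o(m_n)$ of one of the numbers $0$, $a_n\pm z_nm_n$, $2a_n$. This forces $z_n=z_n'$ for large $n$, and proves the claim.

*Conclusion.* Moser's construction, with primitives chosen by Hodge theory, gives diffeomorphisms $\Psi_z$ that depend continuously on $z$ and satisfy $\Psi_z^*\omega_z=\omega$. The functions $F_z=F\circ\Psi_z$ have zero mean and the same measured Reeb graph. By the claim, $F_z$ and $F_{z'}$ lie in one $\mathrm{SDiff}$-orbit exactly when $z$ and $z'$ agree eventually.

Give the sequences the fair coin-tossing measure. By Kolmogorov's zero–one law, every Borel Casimir is almost surely constant on the family $F_z$. Countably many Casimirs are therefore simultaneously constant on a set of sequences of full measure. Each eventual-agreement class is countable, so this set represents uncountably many distinct orbits. ∎
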